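\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\dheight}{\mathsf{dh}}
\newcommand{\Dc}{\mathsf{dc}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\iw}{\mathsf{iw}}
\newcommand{\Ack}{\mathsf{Ack}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\Null}{\mathsf{0}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Direct Proof that the Dependency Pair Framework Induces
Multiply Recursive Derivational Complexity}
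\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moser and Schnabl showed that a rewrite system has multiply recursively bounded
derivational complexity if its termination is proved with the reduction pair,
dependency graph and subterm criterion processors, and the reduction pairs
themselves obey a multiply recursive bound. They also showed that this is
optimal. We give a short and elementary proof of their theorem. It uses neither
a simulating rewrite system nor any result on path orders, and it yields the
bound as an explicit nested recursion.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A termination proof for a term rewrite system (TRS) often limits how long its
derivations can be. Following Hofbauer and Lautemann~\cite{HL89}, one expresses
such a limit through the \emph{derivational complexity}, which maps $n$ to the
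greatest length of a derivation from a term of size at most $n$. This paper is
concerned with termination proofs in the \emph{dependency pair framework}
(\emph{DP framework})~\cite{AG00,GTSF06,HM07}. The standard example, also used
in~\cite{MS11}, already shows where the difficulty lies.

\begin{example}
\label{ex:ack}
The following TRS computes the Ackermann function.
\begin{gather*}
\Ack(\Null,y)\to\ms(y) \qquad\qquad \Ack(\ms(x),\Null)\to\Ack(x,\ms(\Null))\\
\Ack(\ms(x),\ms(y))\to\Ack(x,\Ack(\ms(x),y))
\end{gather*}
Each of its three recursive calls gives a dependency pair. The subterm criterion
removes two of them by projecting to the first argument, and then the third by
projecting to the second argument.
\end{example}

The subterm criterion is sound because the projected argument can be rewritten,
or replaced by a proper subterm, only finitely often. To say \emph{how} often,
one needs a bound on derivation lengths, which is what we set out to find.

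For methods that orient the rules directly, the induced complexity is well
understood. The multiset path order gives primitive recursive bounds~\cite{H92},
and the lexicographic path order (LPO) gives multiply recursive ones~\cite{W95}.
For the basic dependency pair method, the bound is primitive recursive in that
of the base technique~\cite{MS11lmcs}. Moser and Schnabl~\cite{MS11} treated
arbitrary combinations of the reduction pair, dependency graph and subterm
criterion processors, and obtained a tight multiply recursive bound.

Theirs is the only proof of this result that we know. It attaches to each term a
path in the proof tree, and to this path a vector whose entries are numbers,
terms or a bottom element. The vectors are encoded into an auxiliary TRS with
fifteen rule schemata. This TRS is shown to simulate the given one and to be
compatible with an LPO. The bound then comes from Weiermann's theorem~\cite{W95}.

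Our proof rests on the observation that the circle described above is harmless.
We give each term a numerical \emph{weight}, which accounts for both the length
of its derivations and the size of its reducts. The subterm criterion consults
only the weights of \emph{proper} subterms. We therefore bound the weight of a
term as a function of the weights of its arguments. Relative to these, the proof
tree is just a lexicographic ranking by vectors of bounded natural numbers, and
one induction on the rank gives the bound. This replaces the paths, the
simulation and Weiermann's theorem.

Several ingredients come from earlier work. The quantities that we attach to the
processors, and their lexicographic combination, are taken from~\cite{MS11},
except that we replace the projected term by its weight. A main induction on a
rank with a side induction on right-hand sides is the usual pattern of
well-foundedness proofs for path orders. Its quantitative content was studied by
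Buchholz~\cite{B95}, by Moser and Powell~\cite{MP15}, and in abstract form by
Powell~\cite{P17}, who recurses on a term together with the derivation trees of
its arguments. Descending to the largest smaller vector with bounded entries is
a standard device in subrecursive hierarchies and length function theorems,
see~\cite{BCW94,S14}.

Section~\ref{sec:preliminaries} fixes the notation. Section~\ref{sec:main}
proves the lower bound and states the theorem. The upper bound is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Term Rewriting}

For the basic notions we refer to~\cite{Terese}. Throughout, $\RS$ is a finite
TRS and $\TT$ is the set of terms over its signature. As usual, the left-hand
side of a rule is not a variable and contains all variables of the right-hand
side. A symbol is \emph{defined} if it is the root of a left-hand side. The size
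$|t|$ is the number of symbol occurrences in $t$, and $\unlhd$ ($\lhd$) is the
(proper) subterm relation. For TRSs $\PP$ and $\QQ$, the relation
$\to_{\PP/\QQ}$ is $\to_\QQ^*\cdot\to_\PP\cdot\to_\QQ^*$. We put
\[
\dheight(t,\to)=\sup\{m\mid \exists t'\; t\to^m t'\},\qquad
\Dc_\RS(n)=\max\{\dheight(t,\to_\RS)\mid |t|\leq n\}.
\]

For $t=f(t_1,\dots,t_m)$ let $t^\sharp=f^\sharp(t_1,\dots,t_m)$, where
$f^\sharp$ is a fresh symbol. For a variable let $x^\sharp=x$. The set
$\DP(\RS)$ of \emph{dependency pairs} consists of the rules
$l^\sharp\to u^\sharp$ such that $l\to r\in\RS$, $u\unlhd r$, the root of $u$ is
defined, and $u$ is not a proper subterm of $l$. Our \emph{DP problems} have the
form $(\PP,\RS)$ with $\PP\subseteq\DP(\RS)$. As $\RS$ never changes, we
identify such a problem with $\PP$. Three \emph{processors} may be applied to
$\PP$.

\begin{itemize}
\item The \emph{reduction pair processor} returns $\QQ\subseteq\PP$, provided
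that some reduction pair $(\succcurlyeq,\succ)$ satisfies
$\QQ\cup\RS\subseteq{\succcurlyeq}$ and $\PP\setminus\QQ\subseteq{\succ}$.

\item The \emph{subterm criterion processor} uses a \emph{simple projection}
$\pi$. This selects an argument position for each symbol $f^\sharp$ occurring
in $\PP$, and $\pi(t^\sharp)$ denotes the selected argument of $t^\sharp$. The
processor returns $\QQ\subseteq\PP$, provided that
$\pi(u^\sharp)\unlhd\pi(l^\sharp)$ for all $l^\sharp\to u^\sharp\in\PP$, with
$\lhd$ for those outside $\QQ$.

\item The \emph{dependency graph} has the nodes $\PP$, and an edge from
$l_1^\sharp\to u_1^\sharp$ to $l_2^\sharp\to u_2^\sharp$ if
$u_1^\sharp\sigma\to_\RS^* l_2^\sharp\tau$ for some substitutions $\sigma,\tau$.
A strongly connected component (SCC) is \emph{nontrivial} if it contains an
edge, possibly a loop. The \emph{dependency graph processor} returns all
nontrivial SCCs.
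\end{itemize}

A \emph{proof tree} of $\RS$ is a finite tree of DP problems with root
$\DP(\RS)$. At every node $\PP\neq\varnothing$ one of these processors is
applied, and the children of $\PP$ are the problems returned, if any. The
\emph{depth} of the tree is the largest number of processor applications along a
branch. By the soundness of the DP framework~\cite{AG00,GTSF06,HM07}, a TRS that
has a proof tree is terminating.

\subsection{Recursion Theory}
\label{sec:recursion}

We use P\'eter's notion of multiple recursion~\cite{Peter67,Rose84}. For
$k\geq0$, a \emph{$k$-fold nested recursion} defines a function $\varphi$ on the
natural numbers from given functions by finitely many equations
\[
\varphi(p_1,\dots,p_k,\vec y\,)=e .
\]
Each $p_i$ is $0$, $x_i$ or $x_i+1$, and each tuple of numbers matches exactly
one left-hand side. The expression $e$ is built from the variables on the left,
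zero, successor, the given functions and $\varphi$. Every call
$\varphi(e_1,\dots,e_k,\dots)$ in $e$ must have an \emph{index} $i\leq k$, which
means that
\[
e_1=p_1,\ \dots,\ e_{i-1}=p_{i-1},\qquad p_i=x_i+1,\qquad e_i=x_i .
\]
The arguments after the $i$th are arbitrary and may contain further calls.
Explicit definitions are the case $k=0$, and primitive recursions are instances
of $k=1$. A function is \emph{multiply recursive} if it occurs in a finite list
of functions, each defined by nested recursion from earlier ones.

In~\cite{MS11} the class is generated from the initial functions and the $k$-ary
Ackermann functions by composition and primitive recursion. It is classical, and
also used in~\cite{MS11}, that this gives the same class,
see~\cite{Peter50,Peter67,Rose84}.

We order $\N^k$ lexicographically and denote this order by $<$.

\section{Main Theorem}
\label{sec:main}

We begin with the lower bound. Moser and Schnabl derive it from the rules for
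the $k$-ary Ackermann functions. Their argument applies equally to any nested
recursion, and in that form it needs no comparison of growth rates.

\begin{lemma}
\label{lem:lower}
For every multiply recursive $f\colon\N\to\N$ there is a finite TRS $\RS$ with
$\Dc_\RS(n)\geq f(n)$ for all $n\geq1$, which has a proof tree using only the
dependency graph and subterm criterion processors.
\end{lemma}

\begin{proof}
Take a list of nested recursions defining $\mathsf{h}(x)=f(x+3)$. Append the
definitions $\mathsf{z}(0)=0$, $\mathsf{z}(x+1)=\mathsf{z}(x)$ and
$\mathsf{a}=\mathsf{z}(N)$, where $N$ is the numeral for $\max\{f(1),f(2)\}$.
Read from left to right, the equations form a TRS $\RS$ over the constructors
$\Null$ and $\ms$ that computes the listed functions on numerals. For $n\geq3$
the term $\mathsf{z}(\mathsf{h}(\ms^{n-3}(\Null)))$ has size $n$. It rewrites to
$\mathsf{z}(\ms^{f(n)}(\Null))$, which admits $f(n)$ further steps. The constant
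$\mathsf{a}$ covers $n=1,2$.

Apply the dependency graph processor to $\DP(\RS)$. No function calls a later
one in the list, and $\RS$-steps preserve a root symbol $\varphi^\sharp$. So each
nontrivial SCC consists of calls of a single function $\varphi$ to itself. Let
$i$ be the least index of these calls, and project to the $i$th argument. Pairs
of index $i$ turn this argument from $\ms(x_i)$ into $x_i$, and the other pairs
leave it unchanged. Hence the subterm criterion removes the pairs of index $i$.
Repeating this step removes all pairs.
\end{proof}

An upper bound has to take the strength of the reduction pairs into account.

\begin{definition}[\cite{MS11}]
A \emph{reduction pair function} for a proof tree of $\RS$ is a monotone
function $g\colon\N\to\N$ such that, for all $n$,
\begin{enumerate}
\item every dependency graph used in the tree has at most $g(n)$ SCCs, and
\item $\dheight(t^\sharp,\to_{(\PP\setminus\QQ)/(\QQ\cup\RS)})\leq g(n)$ whenever
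$|t|\leq n$ and a reduction pair processor leads from $\PP$ to $\QQ$ in the tree.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem, Moser and Schnabl~\cite{MS11}]
\label{thm:main}
If $\RS$ has a proof tree with a multiply recursive reduction pair function,
then $\Dc_\RS$ is bounded by a multiply recursive function. This is tight: every
multiply recursive function is majorised by $\Dc_\RS$ for some such $\RS$, even
with a constant reduction pair function.
\end{theorem}

Tightness is Lemma~\ref{lem:lower}. For the upper bound we first introduce
weights. We then turn the proof tree into a ranking (Lemma~\ref{lem:ranking}),
and finally turn the ranking into a bound on weights (Lemma~\ref{lem:bound}).

\section{Proof of the Main Result}
\label{sec:proof}

Fix a proof tree of $\RS$ of depth $d$ with a multiply recursive reduction pair
function $g$. Put $G(n)=n+g(n)$, which is again monotone and multiply recursive.

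\begin{definition}
The \emph{weight} and the \emph{inner weight} of a term are
\[
\wt(t)=\max\{m+|t'|\mid t\to_\RS^m t'\},\qquad
\iw(f(t_1,\dots,t_m))=1+\wt(t_1)+\dots+\wt(t_m),
\]
with $\iw(x)=1$ for a variable $x$.
\end{definition}

The maximum exists by K\"onig's lemma, as $\RS$ is finite and terminating.
Clearly $\dheight(t,\to_\RS)\leq\wt(t)$, so it suffices to bound weights.

\begin{lemma}
\label{lem:weight}
For all terms $t$ and $t'$ the following hold.
\begin{enumerate}
\item $\wt(t)=\max(\{|t|\}\cup\{1+\wt(v)\mid t\to_\RS v\})$.
\item $|t|\leq\iw(t)\leq\wt(t)$, and $\iw(t)=\wt(t)$ if the root of $t$ is not
defined.
\item If $t'\lhd t$, then $\wt(t')<\iw(t)$.
\item If $t\to_\RS t'$ below the root, then $\iw(t')<\iw(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split off the first step of a derivation. A derivation without root
steps is an interleaving of derivations of the arguments. So $\iw(t)$ is the
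maximum defining $\wt(t)$, restricted to such derivations, and this gives (2).
Item (3) is clear for the arguments of $t$ and extends to deeper subterms by
(2). For (4), apply (1) to the argument that is rewritten.
\end{proof}

For $\PP\subseteq\DP(\RS)$ and $s,t\in\TT$ we write $s\Rightarrow_\PP t$ if
$s^\sharp\to_{\PP\cup\RS}t^\sharp$. There are two kinds of such steps. In an
\emph{inner step}, $s\to_\RS t$ below the root. In a \emph{pair step},
$s=l\sigma$ and $t=u\sigma$ for some $l^\sharp\to u^\sharp\in\PP$. Inner steps
do not depend on $\PP$. The next lemma is all that we need to know about the
processors.

\begin{lemma}
\label{lem:processor}
Let $\PP\neq\varnothing$ be a node of the proof tree. There are a map
$\mu\colon\TT\to\N$ with $\mu(t)\leq G(\iw(t))$ for all $t$, and sets
$\QQ_0,\QQ_1,\dots$, each empty or a child of $\PP$, such that
$s\Rightarrow_\PP t$ implies
\[
\mu(s)>\mu(t),\qquad\text{or}\qquad
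\mu(s)=\mu(t)=i\ \text{ and }\ s\Rightarrow_{\QQ_i}t .
\]
\end{lemma}

\begin{proof}
For inner steps we only have to check that $\mu$ does not increase. We
distinguish cases on the processor applied at $\PP$.

\emph{Reduction pair, with child $\QQ$.} Let all $\QQ_i$ be $\QQ$, and put
\[
\mu(t)=\dheight(t^\sharp,\to_{(\PP\setminus\QQ)/(\QQ\cup\RS)}).
\]
Then $\mu(t)\leq g(|t|)\leq G(\iw(t))$. By the definition of relative rewriting,
steps with $\QQ\cup\RS$ do not increase $\mu$, and steps with $\PP\setminus\QQ$
decrease it.

\emph{Subterm criterion, with projection $\pi$ and child $\QQ$.} Let all $\QQ_i$
be $\QQ$. Put $\mu(t)=\wt(\pi(t^\sharp))$ if $\pi(t^\sharp)$ is defined, and
$\mu(t)=0$ otherwise. Then $\mu(t)<\iw(t)$. An inner step preserves the root,
and it rewrites the selected argument or leaves it unchanged. A pair step
replaces the selected argument by a subterm, which is proper if the pair is not
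in $\QQ$. By Lemma~\ref{lem:weight}(1)--(3), rewriting a term and passing to a
proper subterm both decrease the weight.

\emph{Dependency graph.} Number all SCCs $\CC_1,\dots,\CC_m$ so that an edge from
$\CC_j$ to $\CC_i$ implies $j\geq i$. Let $\QQ_i=\CC_i$ if $\CC_i$ is a
nontrivial SCC, and $\QQ_i=\varnothing$ for all other $i\in\N$. Say that $t$
\emph{enables} the pair $l^\sharp\to u^\sharp$ if
$t^\sharp\to_\RS^*l^\sharp\tau$ for some $\tau$. Let $\mu(t)$ be the largest $i$
such that $t$ enables a pair in $\CC_i$, or $0$ if there is none. Then
$\mu(t)\leq m\leq G(\iw(t))$. After an inner step from $s$ to $t$, every pair
enabled by $t$ is enabled by $s$, so $\mu(s)\geq\mu(t)$. Consider a step from $s$
to $t$ with a pair $p\in\CC_j$. Then $s$ enables $p$, and $p$ has an edge to
every pair of $\PP$ that $t$ enables. Hence $\mu(s)\geq j\geq\mu(t)$. If
$\mu(s)=\mu(t)$, both equal $j$, so $p$ has an edge into $\CC_j$. Thus $\CC_j$ is
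nontrivial and $p\in\QQ_j$.
\end{proof}

\begin{definition}
A \emph{ranking} of $\PP$ of length $k$ is a map $\rho\colon\TT\to\N^k$ such that
$s\Rightarrow_\PP t$ implies $\rho(s)>\rho(t)$, and every entry of $\rho(t)$ is at
most $G(\iw(t))$.
\end{definition}

\begin{lemma}
\label{lem:ranking}
The set $\DP(\RS)$ has a ranking of length $d+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weight}(4), the empty set has the ranking
$t\mapsto(\iw(t),0,\dots,0)$ of any positive length. We show by induction on $j$
that a node $\PP$ whose subtree has depth at most $j$ has a ranking of length
$j+1$. We may assume $\PP\neq\varnothing$, so that $j\geq1$. Take $\mu$ and
$\QQ_i$ from Lemma~\ref{lem:processor}. Each $\QQ_i$ is empty or a child of
$\PP$, so it has a ranking $\rho_i$ of length $j$. By Lemma~\ref{lem:processor},
$\rho(t)=(\mu(t),\rho_{\mu(t)}(t))$ is a ranking of $\PP$.
\end{proof}

\begin{example}[continued from Example~\ref{ex:ack}]
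Here $d=2$, and the term $t=\Ack(t_1,t_2)$ receives the rank
$(\wt(t_1),\wt(t_2),\iw(t))$.
\end{example}

From now on, fix a ranking $\rho\colon\TT\to\N^{d+1}$ of $\DP(\RS)$. The proof
tree is no longer needed. For a nonzero vector
$\alpha=(a_1,\dots,a_{i-1},a_i+1,0,\dots,0)$ in $\N^{d+1}$, put
\[
\alpha[n]=(a_1,\dots,a_{i-1},a_i,G(n),\dots,G(n)).
\]
Then $\alpha[n]<\alpha$, and every vector below $\alpha$ whose entries are at
most $G(n)$ is at most $\alpha[n]$. Choose $c\geq1$ with $|r|\leq c$ for all
$l\to r\in\RS$. We define $B(\vec 0,n)=n$ and, for $\alpha\neq\vec0$,
\begin{equation}
\label{eq:B}
B(\alpha,n)=1+n_c,\qquad\text{where } n_0=n
\text{ and } n_{j+1}=B(\alpha[n],\,c\cdot n_j).
\end{equation}
As $c$ is a constant, $n_c$ is a fixed expression with $c$ nested calls of $B$.
Writing out one equation for each position $i$ of the last nonzero entry of
$\alpha$, we see that \eqref{eq:B} is a $(d+1)$-fold nested recursion in which
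these calls have index $i$. Thus $B$ is multiply recursive. Induction on $\alpha$
gives $B(\alpha,n)\geq n$, and hence $n_j\leq c\cdot n_j\leq n_{j+1}$ in
\eqref{eq:B}.

\begin{lemma}
\label{lem:bound}
If $\rho(t)<\alpha$ and $\iw(t)\leq n$, then $\wt(t)\leq B(\alpha,n)$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $t$ and $n$ at once. The assumptions imply
$\alpha\neq\vec0$ and $n\geq1$. Let $n_0,\dots,n_c$ be as in \eqref{eq:B}. The
entries of $\rho(t)$ are at most $G(n)$, so $\rho(t)\leq\alpha[n]$. Hence
$t\Rightarrow_{\DP(\RS)}v$ implies $\rho(v)<\alpha[n]$, and the induction
hypothesis for $\alpha[n]$ yields, for all terms $v$ and all $j<c$:
\begin{equation}
\label{eq:IH}
\text{if } t\Rightarrow_{\DP(\RS)}v \text{ and } \iw(v)\leq c\cdot n_j,
\text{ then } \wt(v)\leq n_{j+1}.
\end{equation}
We have $|t|\leq n\leq n_c$. By Lemma~\ref{lem:weight}(1), it remains to show
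$\wt(t')\leq n_c$ whenever $t\to_\RS t'$.

If the step is below the root, then $t\Rightarrow_{\DP(\RS)}t'$ and
$\iw(t')<\iw(t)\leq n_0$. So \eqref{eq:IH} gives $\wt(t')\leq n_1\leq n_c$.

Otherwise $t=l\sigma$ and $t'=r\sigma$ for some $l\to r\in\RS$. We show
\[
\wt(u\sigma)\leq n_{|u|}\qquad\text{for all } u\unlhd r
\]
by a side induction on $u$. The case $u=r$ then finishes the proof. If
$u\lhd l$, which includes the case that $u$ is a variable, then $u\sigma\lhd t$,
and $\wt(u\sigma)<n$ by Lemma~\ref{lem:weight}(3). If not, let
$u=f(u_1,\dots,u_m)$ and $j=|u|-1$. We have $m\leq j<c$ and $|u_i|\leq j$, so the
side induction hypothesis gives
\[
\iw(u\sigma)\leq 1+m\cdot n_j\leq c\cdot n_j .
\]
If $f$ is not defined, then $\wt(u\sigma)=\iw(u\sigma)\leq n_{j+1}$ by
Lemma~\ref{lem:weight}(2). If $f$ is defined, then $l^\sharp\to u^\sharp$ is a
dependency pair. So $t\Rightarrow_{\DP(\RS)}u\sigma$, and \eqref{eq:IH} gives
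$\wt(u\sigma)\leq n_{j+1}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $H(n)=B((G(n)+1,0,\dots,0),n)$. If $\iw(t)\leq n$, then the first entry of
$\rho(t)$ is at most $G(n)$, so $\wt(t)\leq H(n)$ by Lemma~\ref{lem:bound}. Define
\[
K(n,0)=1,\qquad K(n,j+1)=H(n\cdot K(n,j)).
\]
This function is multiply recursive. Fix $n\geq1$. Since $H(m)\geq m$ for all
$m$, the value $K(n,j)$ is positive and nondecreasing in $j$.

We claim that $\wt(t)\leq K(n,|t|)$ whenever $|t|\leq n$, and use induction on
$t$. The term $t$ has fewer than $n$ arguments, each of weight at most
$K(n,|t|-1)$. Hence $\iw(t)\leq n\cdot K(n,|t|-1)$, and the claim follows. We
conclude that
\[
\Dc_\RS(n)\leq K(n,n).
\]
The proof trees of Lemma~\ref{lem:lower} contain no reduction pair processor and
so admit a constant reduction pair function. This proves tightness.
\end{proof}

\section{Conclusion and Future Work}
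\label{sec:conclusion}

We have reproved the theorem of Moser and Schnabl by reading the proof tree as a
lexicographic ranking whose entries are controlled by the weights of the
arguments. For a tree of depth $d$, the bound arises from the reduction pair
function by a single $(d+1)$-fold nested recursion, together with compositions
and primitive recursions.

The processors enter the argument only through Lemma~\ref{lem:processor}. The
theorem therefore extends to every sound processor that only deletes pairs and
satisfies this lemma for some monotone multiply recursive $G$. For instance, the
dependency graph may be replaced by any over-approximation, since the proof uses
only that all true edges are present.

Moser and Schnabl conjecture that the bound persists for all processors whose
own induced complexity is multiply recursive~\cite{MS11}. We do not settle this.
Processors that transform the pairs or the rules would need a way of carrying
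rankings, together with the bound on their entries, back along the
transformation.

\end{document}
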